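\documentclass[a4paper]{article}
\usepackage{theorem}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\begin{document}

\title{Real cusps and real isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For every degree $d$ divisible by 4 we construct a real plane curve whose
singular points are $\frac{9}{32}d^2-\frac{3}{8}d$ ordinary cusps, all of
them real. The curves obtained by patchworking have $\frac{1}{4}d^2+O(d)$
real cusps. For $d=8$ we obtain 15 real cusps, and by a theorem of
O.~Zariski this is the maximum. Our curves are inverse images of a
three-cuspidal quartic under coverings of the plane which are induced by
real isogenies of elliptic curves.
\end{abstract}

\section*{Introduction}

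It is a classical problem to find the maximal number $k(d)$ of cusps of a
complex plane curve of degree $d$ which has no singularities other than
ordinary cusps. O.~Zariski \cite{Zariski31} proved that there is no such
curve of degree 8 with 16 cusps. A.~Hirano \cite{Hirano92} constructed a
series of curves with asymptotically $\frac{9}{32}d^2$ cusps. The constant
was raised to $\frac{283}{960}$ by Vik.~S.~Kulikov \cite{Kulikov03} and by
A.~Calabri, D.~Paccagnan, and E.~Stagnaro \cite{CPS14}. A.~Langer
\cite{Langer03} showed that it cannot exceed $(125+\sqrt{73})/432$.

Much less is known about the maximal number $k_\RR(d)$ of real cusps of a
real curve. The complex constructions rely on Kummer coverings of the plane,
and a real point has at most four real preimages under such a covering,
however large its degree is. Curves with many real cusps were constructed by
E.~Shustin \cite{Shustin93} and by I.~Itenberg and E.~Shustin \cite{IS96}
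with the help of patchworking. This yields $\frac{1}{4}d^2+O(d)$ real cusps.
In the survey of G.-M.~Greuel and E.~Shustin, where the real problem is
listed as open, this is recorded as the best existence result
\cite[Theorem~2.6]{GS21}. The constant $\frac{1}{4}$ is a natural barrier: a
cusp imposes two conditions, so as long as these conditions are independent
there are at most $d(d+3)/4$ cusps.

The purpose of this paper is to pass this barrier. We show that Hirano's
constant $\frac{9}{32}$ is reached by curves all of whose cusps are real. The
second curve of our series is an octic with 15 real cusps. We do not know of
an earlier example of this kind. It shows that $k_\RR(8)=15$. We do not
determine the asymptotic behaviour of $k_\RR(d)$, which remains open, as does
that of $k(d)$.

We replace the Kummer coverings by the maps between linear systems of degree
3 which are induced by isogenies of elliptic curves. Maps of this type are
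known in complex dynamics as Latt\`es maps (cf.\ \cite{Rong10}). Their
degenerate versions, the folding polynomials, were used by S.~V.~Chmutov
\cite{Chmutov92} to construct surfaces with many nodes, and S.~Breske,
O.~Labs, and D.~van~Straten \cite{BLS08} adapted his construction so that the
nodes are real. As in the constructions with Kummer coverings, additional
cusps arise from points of contact with the branch curve. We find a quartic
with three suitable points of contact by means of one of the pencils of
cubics in the list of A.~Beauville \cite{Beauville82}.

\section{Isogenies and coverings of the plane}
\label{Sect1}

Throughout the paper a {\em cusp} is an ordinary cusp, i.e., a singularity of
type $A_2$. A plane curve is called {\em cuspidal} if it is reduced and all
its singular points are cusps. Such a curve is irreducible, because two
components would meet in a point with at least two branches. A cusp of a real
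curve is called {\em real} if it is a real point of the plane. Thus
$k_\RR(d)$ is the maximal number of real cusps of a real cuspidal curve of
degree $d$.

Let $E \subset \PP^2$ be a smooth real cubic whose real part has two
connected components. We take a real inflection point of $E$ as the origin of
the group law. It is well known that one can then write
$$E=\CC/(\ZZ+ih\ZZ), \qquad h>0,$$
in such a way that the real structure is induced by $u \mapsto \bar{u}$. For
a positive integer $n$ we put
$$E_n:=\CC/(n\ZZ+ih\ZZ).$$
This is again a real elliptic curve, and the identity of $\CC$ induces an
isogeny $\pi : E_n \to E$ of degree $n$. On both curves the real points are
the classes of the numbers $u$ with $\mbox{Im}\, u \in \frac{h}{2}\ZZ$.
Therefore {\em all $n$ preimages of a real point of $E$ are real}.

Let $P$ and $P_n$ be the complete linear systems $|3(0)|$ on $E$ and $E_n$
respectively. They are projective planes with the standard real structure,
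the real points being the divisors which are invariant under conjugation. By
Abel's theorem they consist of the divisors $(x_1)+(x_2)+(x_3)$ with
$x_1+x_2+x_3=0$. So $P$ is the quotient of the surface
$\{x_1+x_2+x_3=0\} \subset E^3$ by the symmetric group $S_3$, and similarly
for $P_n$.

We identify $P$ with the dual plane of $\PP^2$ by associating to a line the
divisor which it cuts out on $E$. The non-reduced divisors form the dual
curve $E^\ast \subset P$ of $E$. The divisors $3(p)$ correspond to the
inflectional tangents.

\addvspace{3mm}

\noindent {\bf Definition } The map $\Phi_n : P_n \to P$ is given by
$$(x_1)+(x_2)+(x_3) \ \longmapsto \ (\pi x_1)+(\pi x_2)+(\pi x_3).$$

\addvspace{3mm}

\begin{lemma} \label{lem:cover}
The map $\Phi_n$ is given by three real forms of degree $n$ without common
zero. It has the following properties.
\begin{itemize}
\item[{\rm a)}] A reduced divisor has $n^2$ preimages, and $\Phi_n$ is a local
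isomorphism at each of them.
\item[{\rm b)}] Near a divisor $2(p)+(q)$ with $p \neq q$ there are local
coordinates $(\sigma,\tau)$ in which $E^\ast$ has the equation $\tau=0$. Such
a divisor has $n+{n \choose 2}$ preimages. At $n$ of them $\Phi_n$ is a local
isomorphism. At the other ${n \choose 2}$ it has the form
$(\sigma,v) \mapsto (\sigma,v^2)$ in suitable local coordinates $(\sigma,v)$.
\item[{\rm c)}] If a divisor consists of real points of $E$, then all its
preimages are real points of $P_n$.
\end{itemize}
\end{lemma}

\noindent {\em Proof. }
The preimages of $(p_1)+(p_2)+(p_3)$ are obtained by choosing
$x_1 \in \pi^{-1}(p_1)$ and $x_2 \in \pi^{-1}(p_2)$ arbitrarily and putting
$x_3=-x_1-x_2$. This gives c). If the $p_i$ are distinct, then different
choices give different divisors. In this case we move the three points by
small numbers $u_1$, $u_2$, $-u_1-u_2$. Then $(u_1,u_2)$ are local
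coordinates both on $P$ and on $P_n$, and a) follows.

Let $p_1=p_2=p$ and $p_3=q \neq p$. The stabilizer of $(p,p,q)$ in $S_3$ is
generated by the transposition of the first two entries. Hence
$$\sigma=u_1+u_2, \qquad \tau=(u_1-u_2)^2$$
are local coordinates on $P$, and $E^\ast$ is given by $\tau=0$. The
preimages correspond to the unordered pairs of points
$x_1,x_2 \in \pi^{-1}(p)$. For the $n$ pairs with $x_1=x_2$ the same functions
$\sigma$, $\tau$ are local coordinates on $P_n$. For the ${n \choose 2}$ pairs
with $x_1 \neq x_2$ the preimage is a reduced divisor, and $\sigma$ and
$v=u_1-u_2$ are local coordinates. This gives b).

The map $\Phi_n$ is holomorphic and commutes with conjugation. So it is given
by three real forms of the same degree without common zero. This degree is
$n$, because a general fibre has $n^2$ points. The proof of
Lemma~\ref{lem:cover} is complete.

\addvspace{3mm}

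\noindent {\bf Definition } A real cuspidal curve $D \subset P$ is called
{\em admissible of type $(c,\nu)$} with respect to $E$ if it satisfies the
following conditions.
\begin{itemize}
\item[(i)] The curve $D$ has $c$ cusps, and each of them corresponds to a line
which meets $E$ in three distinct real points.
\item[(ii)] No inflectional tangent of $E$ is a point of $D$.
\item[(iii)] The curves $D$ and $E^\ast$ meet transversally, except at $\nu$
points where the intersection multiplicity is 3. These $\nu$ points are
divisors $2(p)+(q)$ with $p$ and $q$ real.
\end{itemize}

\addvspace{3mm}

By (i) and (ii), both $D$ and $E^\ast$ are smooth at all their common points.

\begin{theorem} \label{thm:pullback}
Let $D$ be an admissible curve of degree $N$ and of type $(c,\nu)$. Then
$\Phi_n^{-1}(D)$ is a real cuspidal curve of degree $Nn$ with exactly
$$cn^2+\nu {n \choose 2}$$
cusps, and all these cusps are real.
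\end{theorem}

\noindent {\em Proof. }
Let $G$ be a real equation of $D$ and let $D_n$ be the curve defined by the
real form $G \circ \Phi_n$ of degree $Nn$. By (ii), every point of $D_n$ is one
of the points described in Lemma~\ref{lem:cover}~a) and~b).

At a point where $\Phi_n$ is a local isomorphism, $D_n$ is singular if and
only if the image of this point is a cusp of $D$. By (i) and
Lemma~\ref{lem:cover} this yields $cn^2$ cusps, and they are real.

It remains to look at the points where $\Phi_n$ has the form
$(\sigma,v) \mapsto (\sigma,v^2)$. If $D$ is transversal to $E^\ast$ at the
image point, then it has a local equation $\sigma=g(\tau)$. In this case $D_n$
is given by $\sigma=g(v^2)$ and is smooth. Otherwise $D$ has a local equation
$\tau=\sigma^3g(\sigma)$ with $g(0) \neq 0$. Then $D_n$ is given by
$$v^2=\sigma^3g(\sigma)$$
and has a cusp. By (iii) and Lemma~\ref{lem:cover} there are
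$\nu {n \choose 2}$ such points, and they are real.

In particular, $D_n$ has only finitely many singular points and is therefore
reduced. Theorem~\ref{thm:pullback} follows.

\section{A pencil of cubics}
\label{Sect2}

We consider the pencil of cubics
$$C_t : \quad X^2Y+Y^2Z+Z^2X-tXYZ=0, \qquad t \in \CC$$
(cf.\ \cite{Beauville82}). All its members are invariant under cyclic
permutations of the coordinates. By the {\em vertices} and the {\em sides} we
mean those of the triangle $XYZ=0$.

The curve $C_t$ meets this triangle only in the three vertices. These are
therefore the only common points of two different members of the pencil. In
the chart $X=1$, the curve $C_t$ is given near the vertex $(1:0:0)$ by
\begin{equation} \label{eq:branch}
Y=-Z^2-tZ^3+O(Z^4).
\end{equation}
So the vertices are smooth points of $C_t$, they are not inflection points,
and the tangents at the vertices are the sides. The side $Y=0$ cuts out the
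divisor $2(p)+(q)$ with $p=(1:0:0)$ and $q=(0:0:1)$.

On the complement of the triangle we use the coordinates $a=X/Z$ and $b=Y/X$.
There $C_t$ is the level curve $f=t$ of the function
$$f(a,b)=a+b+\frac{1}{ab}.$$
The critical points of $f$ are the three points with $a=b$ and $a^3=1$. They
are non-degenerate, and the critical values are $3a$. On the quadrant $a,b>0$
the function $f$ is proper and attains its minimum 3 at $(1,1)$. We draw two
conclusions from this.

First, for real $t>3$ the cubic $C_t$ is smooth and has a compact component
inside this quadrant. Since a smooth real cubic also has a one-sided
component, the real part of $C_t$ has two components. Hence $C_t$ can serve as
the curve $E$ of Sect.~\ref{Sect1}.

Secondly, the cubic $\Gamma:=C_3$ has exactly one singular point, and this is
a node with non-real tangents. In particular, $\Gamma$ is irreducible. Its
smooth part, with a real inflection point as origin, is a group isomorphic to
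$\CC^\ast$ in which the real points form the unit circle. The three inflection
points of $\Gamma$ correspond to the cube roots of unity and are thus real.

\addvspace{3mm}

\noindent {\bf Definition } We denote by $D$ the dual curve of $\Gamma$.

\addvspace{3mm}

As the dual of a nodal cubic, $D$ is a quartic whose singular points are three
cusps. They correspond to the inflectional tangents of $\Gamma$.

An inflectional tangent of an irreducible cubic meets it only in the
inflection point. Hence an inflectional tangent of $\Gamma$ or of a smooth
cubic $C_t$ does not pass through a vertex.

\begin{lemma} \label{lem:flex}
For all but finitely many $t \in \CC$, each inflectional tangent of $C_t$
meets $\Gamma$ in three distinct points.
\end{lemma}

\noindent {\em Proof. }
Let $H \subset \CC^3$ be the subspace $U+V+W=0$. For a linear form $m$ on $H$
we denote by $m_1$, $m_2$, $m_3$ its values at the vectors
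$$(1,-1,0), \qquad (0,1,-1), \qquad (-1,0,1).$$
These vectors represent the three zeros of the binary cubic form $UVW$ on $H$.
Their sum is zero, and the space of linear forms $m$ is identified with the
plane $m_1+m_2+m_3=0$. We put
$$N_m:=-(m_1^3U^2V+m_2^3V^2W+m_3^3W^2U).$$
The form $N_m-m^3$ vanishes at the three vectors. Hence we have on $H$
\begin{equation} \label{eq:Nm}
N_m=m^3+\theta(m)\,UVW,
\end{equation}
where $\theta$ is a cubic form in $m$.

Let $\ell$ be an inflectional tangent of a smooth cubic $C_t$. As $\ell$
contains no vertex, it has an equation $AX+BY+CZ=0$ with $ABC \neq 0$. The
substitution $U=AX$, $V=BY$, $W=CZ$ identifies $\ell$ with $\PP(H)$. For every
$s \in \CC$ it transforms the equation of $C_s$ into
$$\frac{C}{A}U^2V+\frac{A}{B}V^2W+\frac{B}{C}W^2U-sUVW=0.$$
For $s=t$ the restriction of the left hand side to $H$ is the cube of a linear
form $m$. Evaluating at the three vectors we find
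$$\frac{C}{A}=-m_1^3, \qquad \frac{A}{B}=-m_2^3, \qquad \frac{B}{C}=-m_3^3.$$
It follows that $m$ lies on the curve
$$M:=\{\, m \mid (m_1m_2m_3)^3=-1 \,\},$$
that $t=\theta(m)$, and that $\ell \cap \Gamma$ is given by the binary form
$m^3+(\theta(m)-3)UVW$.

The discriminant of $x^3+\kappa(g_0x^3+g_1x^2y+g_2xy^2+g_3y^3)$ is equal to
$-27g_3^2\kappa^2+O(\kappa^3)$. Therefore the discriminant of $m^3+\kappa UVW$,
taken with respect to a fixed basis of $H$, has the form
$\kappa^2R(m,\kappa)$ with a polynomial $R$. Moreover, $R(m,0) \neq 0$ for
$m \in M$, since such a form $m$ does not divide $UVW$. We have $t \neq 3$, so
$\ell$ meets $\Gamma$ in three distinct points unless $m$ is a zero of the
function
$$r(m):=R(m,\theta(m)-3).$$
Thus it suffices to show that $r$ has only finitely many zeros on $M$.

The curve $M$ is the union of the three irreducible cubics $m_1m_2m_3=\eta$,
where $\eta^3=-1$. The function $r$ does not vanish at a point of $M$ with
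$\theta(m)=3$. So we only have to find such a point on each of the three
components. For $m=W$ we have $(m_1,m_2,m_3)=(0,-1,1)$ and
$$N_m-m^3=W\bigl(V^2-W(U+W)\bigr)=WV(V+W)=-UVW.$$
By (\ref{eq:Nm}) and by cyclic symmetry,
$\theta(U)=\theta(V)=\theta(W)=-1$. Hence the rational function
$\theta(m)/(m_1m_2m_3)$ on the projective line has a pole at each of the three
zeros of its denominator. It therefore takes the value $3/\eta$ at a point
with $m_1m_2m_3 \neq 0$. After rescaling $m$ we get $m_1m_2m_3=\eta$ and
$\theta(m)=3$, as required for Lemma~\ref{lem:flex}.

\begin{theorem} \label{thm:quartic}
For all sufficiently large real $t$, the quartic $D$ is admissible of type
$(3,3)$ with respect to $E=C_t$.
\end{theorem}

\noindent {\em Proof. }
(i) Let $\ell$ be one of the three inflectional tangents of $\Gamma$. It is a
real line which contains no vertex. Hence the form $XYZ$ has three distinct
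real zeros on $\ell$. For large $t$ the same is true for the real form
$$XYZ-t^{-1}(X^2Y+Y^2Z+Z^2X),$$
which defines $E$.

(ii) Every point of $D$ is a limit of tangents of $\Gamma$, so it is a line
which meets $\Gamma$ in at most two distinct points. By Lemma~\ref{lem:flex}
it is not an inflectional tangent of $E$ if $t$ is large.

(iii) Let $\ell$ be a common point of $D$ and $E^\ast$. By (i) and (ii) both
curves are smooth at $\ell$. By biduality, the tangent of $E^\ast$ at $\ell$
corresponds to the point where $\ell$ touches $E$, and the tangent of $D$ at
$\ell$ corresponds to the point where $\ell$ touches a branch of $\Gamma$. If
the intersection is not transversal, then these two points coincide. Since $E$
and $\Gamma$ meet only in the vertices, $\ell$ is then one of the three sides.

By symmetry it remains to consider the side $Y=0$. We have seen that it cuts
out a divisor $2(p)+(q)$ with real points $p \neq q$. In the chart $X=1$ we
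write the nearby lines as $Y=\alpha Z+\beta$ and use $(\alpha,\beta)$ as local
coordinates on $P$. The tangent of the branch (\ref{eq:branch}) at the point
with $Z=z$ has the coordinates
$$\alpha=-2z-3tz^2+O(z^3), \qquad \beta=z^2+2tz^3+O(z^4).$$
The first equation gives $z=-\frac{1}{2}\alpha-\frac{3t}{8}\alpha^2+O(\alpha^3)$.
So $E^\ast$ has the local equation
$$\beta=\frac{1}{4}\alpha^2+\frac{t}{8}\alpha^3+O(\alpha^4).$$
The same formula with 3 in place of $t$ describes $D$. Because $t \neq 3$, the
intersection multiplicity is exactly 3. This establishes
Theorem~\ref{thm:quartic}.

\section{The number of real cusps}
\label{Sect3}

We can now state the principal result of the paper.

\begin{theorem} \label{thm:main}
For every positive integer $n$ there exists a real irreducible plane curve of
degree $d=4n$ which has exactly
$$\frac{3n(3n-1)}{2}=\frac{9}{32}d^2-\frac{3}{8}d$$
singular points in $\PP^2(\CC)$, each of which is a real ordinary cusp.
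\end{theorem}

\noindent {\em Proof. }
We apply Theorem~\ref{thm:pullback} to the quartic of
Theorem~\ref{thm:quartic}. The curve $\Phi_n^{-1}(D)$ has degree $4n$, and the
number of its cusps is $3n^2+3{n \choose 2}=3n(3n-1)/2$.

\addvspace{3mm}

Table~\ref{Table1} shows the first curves of this series.

\begin{table}[ht] \centering
\caption{The curves $\Phi_n^{-1}(D)$} \label{Table1}
\begin{tabular}{|c|c|c|c|c|c|c|} \hline
$n$ & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
Degree & 4 & 8 & 12 & 16 & 20 & 24 \\
Real cusps & 3 & 15 & 36 & 66 & 105 & 153 \\
Genus & 0 & 6 & 19 & 39 & 66 & 100 \\ \hline
\end{tabular}
\end{table}

Together with the upper bound of \cite[Sect.~11.2]{Langer03},
Theorem~\ref{thm:main} yields
$$\frac{9}{32} \leq \limsup_{d \to \infty} \frac{k_\RR(d)}{d^2}
\leq \frac{125+\sqrt{73}}{432}.$$
The cusps of $\Phi_n^{-1}(D)$ impose $9n^2-3n$ conditions on the linear system
of curves of degree $4n$, which has dimension $8n^2+6n$. So for $n \geq 10$
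there are more conditions than parameters. If one also admits nodes and
reducible curves, then one can add up to three general real lines. In this way
one obtains $\frac{9}{32}d^2+O(d)$ real cusps in every degree $d$.

For $n=2$ the result is best possible. To see this we use the theorem of
Zariski \cite{Zariski31} that there is no complex cuspidal curve of degree 8
with exactly 16 cusps.

\begin{theorem} \label{thm:octic}
The maximal number of real cusps of a real cuspidal curve of degree 8 is 15.
\end{theorem}

\noindent {\em Proof. }
Theorem~\ref{thm:main} gives $k_\RR(8) \geq 15$. Conversely, let $C$ be a
cuspidal octic with $k$ cusps. Its genus is $g=21-k$, and by Pl\"ucker's
formula its dual curve $C^\ast$ has degree $d^\ast=56-3k$. Since $C$ is neither
a line nor a conic, we have $d^\ast \geq 3$ and hence $k \leq 17$.

Suppose that $k=17$. Then $C^\ast$ is a quintic of genus 4, so the sum of the
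$\delta$-invariants of its singular points is 2. Let $\rho$ be the sum of the
numbers $\mu-1$, where $\mu$ runs through the multiplicities of the branches
of $C^\ast$. A branch of multiplicity $\mu$ has $\delta$-invariant at least
$\mu-1$, and so $\rho \leq 2$. By the Riemann-Hurwitz formula for a general
projection, the class of $C^\ast$ is
$$2d^\ast+2g-2-\rho=16-\rho \geq 14.$$
But this class is the degree of $C$, which is 8. Hence $k \leq 16$, and $k=16$
is excluded by Zariski's theorem. This completes the proof of
Theorem~\ref{thm:octic}.

\end{document}
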